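\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ro}{\mathscr{R}_0}
\newcommand{\md}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cp}{\operatorname{Cap}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{Hypothesis}[1]{\begin{trivlist}\item[]{\bf Hypothesis #1 }\em}{\end{trivlist}}
\numberwithin{equation}{section}

\title{Spreading in Kermack--McKendrick models with fractional diffusion\\ of the susceptible population\\ -- The exact speed --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spreading speed of the Kermack--McKendrick model with nonlocal contacts when the susceptible population diffuses by $(-\Delta)^\alpha$, $0<\alpha<1/2$, or by a jump operator with the same tails. For Gamma distributed infectivity, which includes the SIR case, every localized radial outbreak in $\R^d$ has an asymptotic speed $c_\alpha$. This speed is selected by a nonlinear dispersion relation, which is a first order differential equation, and it does not depend on the diffusion coefficient. The solution becomes self-similar, and the susceptible density is given by the Riesz equilibrium potential of the infected ball. We deduce that for some jump kernels no spreading speed exists. The system has no comparison principle. The proof combines an entropy argument with a monotonicity formula along the characteristics of a limiting free boundary problem.
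\end{abstract}

\section{Introduction}

We study the Kermack--McKendrick model \cite{KMcK} with mobile susceptible individuals,
\begin{equation}\label{model}
\left\{\begin{aligned}
\partial_tS+AS&=-\lambda S, &&t>0,\ x\in\R^d,\\
\partial_tI+\partial_iI&=-\gamma(i)I, &&t>0,\ i>0,\ x\in\R^d,\\
I(t,0,x)&=\lambda(t,x)S(t,x), &&t>0,\ x\in\R^d,
\end{aligned}\right.
\qquad \lambda(t,x):=\int_0^\infty\tau(i)\,K*I(t,i,x)\,\md i .
\end{equation}
Here $S(t,x)$ is the susceptible density, $I(t,i,x)$ is the density of individuals infected $i$ units of time ago, and $\lambda$ is the force of infection. The functions $\tau$ and $\gamma$ are the transmission and recovery rates, and $K$ is the contact kernel. Susceptible individuals jump according to
\[
AS(x)=\int_{\R^d}\big(S(x)-S(y)\big)J(x-y)\,\md y .
\]
Initially $I=I_0$, and $S$ is a constant which we normalize to $1$.

Set $\pi(i):=\exp(-\int_0^i\gamma)$, $\omega:=\tau\pi$ and $\Omega(i,y):=\omega(i)K(y)$. Solving the transport equation gives
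\begin{equation}\label{renewal}
\lambda=\lambda_0+\Omega\star(\lambda S),\qquad \lambda_0(t,x):=\int_0^\infty\frac{\omega(t+i)}{\pi(i)}K*I_0(i,x)\,\md i,
\end{equation}
where $\star$ is the space-time convolution of functions supported in $\{t\ge0\}$. The cumulative density of cases and the reach of the epidemic are
\[
\mathcal C(t,x):=\int_0^t(\lambda S)(s,x)\,\md s,\qquad X(t):=\inf\Big\{r\ge0~\Big|~\int_{|x|>r}\mathcal C(t,x)\,\md x\le1\Big\}.
\]

When $A=0$, the system reduces to a scalar monotone equation, and the epidemic spreads at the linear speed
\[
c_*=\min_{p>0}\frac1p\,\widehat\omega^{-1}\Big(\frac1{\widetilde K(p)}\Big),\qquad
\widehat\omega(q):=\int_0^\infty\omega(i)e^{-qi}\md i,\quad \widetilde K(p):=\int_{\R^d}K(y)e^{py_1}\md y .
\]
This reduction is lost when $A\ne0$. Faye, Roquejoffre and Zhang \cite[Section 6]{FRZ} ask whether \eqref{model} still has an asymptotic spreading speed, and they name the fractional Laplacian among the operators of interest. We treat the orders $\alpha<1/2$. In this range a susceptible individual covers a distance $t^{1/(2\alpha)}\gg t$ in time $t$, so the epidemic depletes the population far ahead of itself.

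\subsection{Assumptions and main results}

\begin{Hypothesis}{(H1) - Infectivity.}
The rates $\tau,\gamma$ are continuous and nonnegative on $[0,\infty)$, and $\omega(i)=\Ro\, i^{k-1}e^{-i}/\Gamma(k)$ for some real numbers $k\ge1$ and $\Ro>1$.
\end{Hypothesis}
The rate of this Gamma distribution only fixes the unit of time. The case $k=1$ contains the SIR model with constant rates.

\begin{Hypothesis}{(H2) - Contact kernel.}
The kernel $K\in W^{1,1}(\R^d)$ is a radially nonincreasing probability density, and $K(x)\le C_Ne^{-N|x|}$ for every $N$.
\end{Hypothesis}

\begin{Hypothesis}{(H3) - Jump kernel.}
The kernel $J\ge0$ is radial. For some $\alpha\in(0,1/2)$, the function $|x|^{d+2\alpha}J(x)$ is bounded and tends to a limit $D>0$ as $|x|\to\infty$.
\end{Hypothesis}
This covers every positive multiple of $(-\Delta)^\alpha$, as well as bounded operators $S-J*S$ with such tails.

\begin{Hypothesis}{(H4) - Initial outbreak.}
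The function $I_0\not\equiv0$ is nonnegative, continuous and compactly supported in $[0,\infty)\times\R^d$.
\end{Hypothesis}

The equilibrium potential of the unit ball for $(-\Delta)^\alpha$ is $\mathbf h(|x|)$, where $\mathbf h=1$ on $[0,1]$ and
\begin{equation}\label{hball}
\mathbf h(\xi)=\frac1{B(\alpha,\frac d2-\alpha)}\int_{\xi^2-1}^\infty\frac{r^{\alpha-1}}{(1+r)^{d/2}}\,\md r,\qquad\xi\ge1,
\end{equation}
see \cite{BGR,Landkof}. We define the profile
\[
\mathbf S(\xi):=1-\Big(1-\frac1{\Ro}\Big)\mathbf h(\xi).
\]
Our first result defines the speed.

\begin{thm}[Nonlinear dispersion relation]\label{thm-speed}
Assume {\bf(H1)-(H2)} and let $\alpha\in(0,1/2)$. There is exactly one $c>0$, denoted by $c_\alpha$, for which the problem
\begin{equation}\label{dispersion}
\mathbf S\Big(\frac{q'(p)}c\Big)\,\widetilde K(p)\,\widehat\omega\big(q(p)\big)=1\quad(p\ge0),\qquad q(0)=0,\quad q'(0)=c,
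\end{equation}
has a convex solution $q\in C^1([0,\infty))$. The speed $c_\alpha$ lies in $(0,c_*)$, decreases with $\alpha$, and tends to $c_*$ as $\alpha\to0$. If $d=1$, it tends to $0$ as $\alpha\to1/2$.
\end{thm}

The classical dispersion relation is $\widetilde K(p)\widehat\omega(q)=1$. In \eqref{dispersion}, the mode with decay rate $p$ sees the susceptible density found along the line that moves at its group velocity $q'(p)$. The main result is that $c_\alpha$ is the speed of the epidemic.

\begin{thm}[Spreading and self-similarity]\label{thm-main}
Assume {\bf(H1)-(H4)} and let $I_0$ be radial in $x$. The following holds as $t\to\infty$.
\begin{itemize}
\item[(i)] We have $X(t)/t\to c_\alpha$. Moreover $t^{-1}\log\lambda(t,ty)\to U(|y|)$ locally uniformly in $y\in\R^d$, where $U$ is concave, $U=0$ on $[0,c_\alpha]$ and $U<0$ on $(c_\alpha,\infty)$.
\item[(ii)] For every $N>0$,
\[
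\frac1t\int_0^t\int_{|y|\le N}\Big|S(s,sy)-\mathbf S\Big(\frac{|y|}{c_\alpha}\Big)\Big|\,\md y\,\md s\longrightarrow0 .
\]
\item[(iii)] With a constant $\kappa=\kappa(d,\alpha)>0$, and in the sense of weak convergence of finite measures,
\[
t^{2\alpha-1}\,\mathcal C(t,ty)\longrightarrow\kappa D\Big(1-\frac1{\Ro}\Big)\mathbf 1_{|y|<c_\alpha}\int_{|y|/c_\alpha}^1\frac{\md s}{(c_\alpha^2s^2-|y|^2)^\alpha}.
\]
\end{itemize}
\end{thm}

Thus the speed is the same for all $D>0$, however small. The solution does not resemble a traveling wave, since $S$ varies over distances of order $t$. Behind the front, $S$ settles at the herd immunity threshold $1/\Ro$, without the overshoot of the classical final size relation. The total number of cases grows like $t^{d+1-2\alpha}$.

Since $c_\alpha$ depends on $\alpha$, the question of \cite{FRZ} has a negative answer for general diffusion operators.

\begin{thm}[Absence of a spreading speed]\label{thm-none}
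Let $d=1$, assume {\bf(H1)}, {\bf(H2)}, {\bf(H4)}, and let $I_0$ be even in $x$. There is an even probability density $J$, nonincreasing in $|x|$, such that the solution of \eqref{model} with $AS=S-J*S$ satisfies
\[
\liminf_{t\to\infty}\frac{X(t)}t=0,\qquad\limsup_{t\to\infty}\frac{X(t)}t\ge c_* .
\]
\end{thm}

Without symmetry we obtain the limiting problem (Theorem \ref{thm-limit} below), but only one of the two bounds on the speed.

\begin{thm}[General outbreaks]\label{thm-general}
Assume {\bf(H1)-(H4)}. Then $\limsup_{t\to\infty}X(t)/t\ge c_\alpha$. If equality holds, so do all the conclusions of Theorem \ref{thm-main}.
\end{thm}

\subsection{What is new, and what is borrowed?}

For $A=0$, spreading at the speed $c_*$ is due to Aronson, Diekmann and Thieme \cite{Aronson,Diekmann,Thieme}. It was revisited in \cite{FRZ}, and the logarithmic delay was obtained in \cite{FRZ2}. When the susceptible population, or a prey, diffuses by the Laplacian, traveling waves and spreading were studied in \cite{HI,DM,DGM} among other works, and the speed found there is the linear one. In the nonlocal Fisher-KPP equation, heavy-tailed competition delays the front by a power of $t$ but does not change its speed \cite{Penington,BHR}. Fractional diffusion of the invading population itself leads to exponential acceleration \cite{CR}. We know of no earlier determination of the speed of \eqref{model} under {\bf(H3)}.

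Several ideas come from elsewhere. The hyperbolic scaling and the action functional are those of Freidlin \cite{Freidlin} and Evans--Souganidis \cite{ES}. Our front is fed by trajectories that run ahead of it, so it is nonlocally pulled in the sense of \cite{HS,GL,LY}; see the survey \cite{LWY}. In those works the environment ahead is prescribed or is produced by another front, whereas here the front creates it. Calvez, Henderson, Mirrahimi and Turanova \cite{CHMT} found a related slowdown in the cane toads equation, also through trajectories that avoid the saturated zone. Recovering a resource from the zero set of a constrained Hamilton--Jacobi equation by an entropy argument is an idea of Champagnat and Jabin \cite{CJ}. We implement it with the Volterra functional, which was used for infection-age models in \cite{MMW}. Concavity and optimal trajectories were used for constrained equations by Mirrahimi and Roquejoffre \cite{MR}.

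The new ingredients are a limiting problem in which a Hamilton--Jacobi equation is coupled to the equilibrium potential of its own zero set, and the monotonicity formula \eqref{monotone}. The latter rules out oscillations of the front on the scale $\log t$, and so proves that a speed exists.

\paragraph{Outline.} Section \ref{sec-prelim} contains a priori bounds and some tools. Section \ref{sec-limit} derives the limiting problem for arbitrary outbreaks. Section \ref{sec-proofs} solves it in the radial case and proves the theorems. Section \ref{sec-open} lists what remains open.

\section{Preliminary results: bounds, action and potentials}\label{sec-prelim}

We assume {\bf(H1)-(H4)} unless otherwise stated. Constants $C,c>0$ may change from line to line, and $B_r$ is the closed ball of radius $r$ centered at $0$. We set $J_\eps(x):=\eps^{-d-2\alpha}J(x/\eps)$ and $J_0(x):=D|x|^{-d-2\alpha}$, and we call $A_\eps$, $A_0$ the corresponding operators. We have $J_\eps\le CJ_0$, $J_\eps\to J_0$ pointwise, and $2\alpha<1$. Hence $A_\eps\psi\to A_0\psi$ uniformly for bounded Lipschitz $\psi$, and in $L^1$ for $\psi\in C_c^\infty$.

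\subsection{Well-posedness and a priori bounds}

The operators $e^{-tA}$ are convolutions with probability measures. Given a bounded uniformly continuous $\lambda\ge0$, the first equation of \eqref{model} has a solution with $e^{-t\|\lambda\|_\infty}\le S\le1$. Inserting it in \eqref{renewal} defines a contraction on short time intervals. Since $S\le1$, Gr\"onwall's lemma gives a unique global solution. As $K\in W^{1,1}$, both $\lambda$ and $S$ are Lipschitz in $x$, so the equation for $S$ holds pointwise. The solution is radial if $I_0$ is.

We note that $\lambda_0\le C_Ne^{-t/2-N|x|}$ for every $N$. Also, $\lambda$ is the sum of the Neumann series of \eqref{renewal}, so that for $\Lambda\geq0$
\begin{equation}\label{compare}
\Lambda\ge\lambda_0+\Omega\star(S\Lambda)\quad\Longrightarrow\quad\lambda\le\Lambda .
\end{equation}

\begin{prop}\label{prop-bounds}
Fix $\beta\in(0,d-2\alpha)$. For all $t>0$ and $x\in\R^d$:
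\begin{itemize}
\item[(i)] $\lambda(t,x)\le C\min(1,e^{Ct-|x|})$;
\item[(ii)] $S(t,x)\ge c$;
\item[(iii)] $1-S(t,x)\le C(1+t)^\beta|x|^{-\beta}$;
\item[(iv)] $\lambda(t,x)>0$, and $\lambda(t+s,x+y)\ge e^{-C_Ns}\lambda(t,x)$ whenever $s\ge1$ and $|y|\le Ns$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For $C$ large and any unit vector $\mathbf e$, \eqref{compare} applies to $Ce^{Ct-x\cdot\mathbf e}$. This gives the exponential bound, with a constant that does not depend on $J$. Next, testing the equation for $S$ against $0\le\psi\in C_c^\infty(\R^d)$ gives
\[
\int_t^{t+1}\!\!\int\psi\,\lambda S\le\|\psi\|_1+\|A\psi\|_1 .
\]
So $\lambda S$ has uniformly bounded mass on unit cubes of space-time. Since $\Omega(i,y)\le Ce^{-i/2-|y|}$, \eqref{renewal} shows that $\lambda$ is bounded.

(ii) Let $Gf(t):=\int_0^te^{-(t-s)A}f(s)\,\md s$, so that $G(\lambda S)=1-S$. By convexity, $(\partial_t+A)(-\log S)\le\lambda$. As $G$ commutes with $\Omega\,\star$,
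\[
-\log S\le G\lambda=G\lambda_0+\Omega\star(1-S)\le C+\Ro .
\]

(iii) It is classical that $A_0|x|^{-\beta}=c|x|^{-\beta-2\alpha}$ with $c>0$. By scaling and dominated convergence, $A|x|^{-\beta}\ge\frac c2|x|^{-\beta-2\alpha}$ for large $|x|$. Fix $T$ and put $w:=1-S-(N(1+T)/|x|)^\beta$. By (i), for $N$ large independently of $T$, we have $\partial_tw+Aw\le0$ when $t\le T$ and $|x|\ge N(1+T)$. Moreover $w\le0$ for the other values of $x$ and at $t=0$, and $w\to0$ as $|x|\to\infty$. The maximum principle gives $w\le0$.

(iv) Choose $r>0$ such that $K\ge c$ on $B_{3r}$. The set $\{z:|z|\le\max(|x|,r),\ |z-x|\le2r\}$ contains a ball of radius $r$, on which $K(z)\ge cK(x)$. Hence $K*K(x+y)\ge cK(x)$ for $|y|\le r$. Since $\lambda(t,\cdot)=K*f$ with $f\ge0$, we get $K*\lambda(t,x+y)\ge c\lambda(t,x)$.

Next, $\omega(i+s)\ge e^{-s}\omega(i)$ gives $\lambda(t+s,\cdot)\ge e^{-s}\lambda(t,\cdot)$. With (ii) we obtain, for any $\theta>0$, $s\in[\theta,2\theta]$ and $|y|\le r$,
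\[
\lambda(t+s,x+y)\ge c\int_0^s\omega(i)\,K*\lambda(t+s-i,x+y)\,\md i\ge c_\theta\,\lambda(t,x).
\]
Iterating with $\theta$ small proves both claims, because $\lambda_0(t,\cdot)\not\equiv0$ for $t>0$.
\end{proof}

\subsection{The action functional}

Let $M:=\widetilde K^{1/k}$, viewed as an even function on $\R$ or as a radial function on $\R^d$, and let $\sigma_\infty:=\Ro^{1/k}$. Then $M(0)=1$ and $(\log M)''>0$. In particular $MM''\ge M'^2$ and $M\le C(1+|M'|)$. For $a>0$ we define
\[
L(a,v):=\min_p\big\{aM(p)-1-p\cdot v\big\}.
\]
The minimizer is given by $v=a\nabla M(p)$, and then $\partial_aL=M(p)$ and $\nabla_vL=-p$. The function $L$ is smooth, jointly concave and increasing in $a$. It decreases strictly and superlinearly in $|v|$, with $L(a,0)=a-1$ and $L(\sigma_\infty,c_*)=0$. Moreover
\begin{equation}\label{Lbound}
\partial_aL+|\nabla_vL|\le C(1+|v|)\qquad\text{for }a\in[1,\sigma_\infty].
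\end{equation}
Paths are always absolutely continuous. The action of a path $\zeta$ in a medium $a(s,x)$ is $\int L(a(s,\zeta),\dot\zeta)\,\md s$. We use Tonelli's argument in the following form.

\begin{lem}\label{lem-tonelli}
Let $a_n:(0,t)\times\R^d\to[1,\sigma_\infty]$ be continuous, nonincreasing in $n$, with pointwise limit $a$. Let $\zeta_n$ be paths with $\zeta_n(t)=x$ whose actions in $a_n$ are bounded below. Then a subsequence converges uniformly to a path whose action in $a$ is at least the upper limit of these actions along the subsequence.
\end{lem}

\begin{proof}
By superlinearity the $\dot\zeta_n$ are equi-integrable, so a subsequence converges weakly in $L^1$. For fixed $m\le n$, bound $a_n$ by $a_m$. By \eqref{Lbound}, replacing $a_m(s,\zeta_n)$ by $a_m(s,\zeta)$ costs $o(1)$. The resulting functional of $\dot\zeta_n$ is concave, hence weakly upper semicontinuous. Finally let $m\to\infty$.
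\end{proof}

\subsection{Riesz potentials}\label{sec-riesz}

Let $\mathcal G(x)=C|x|^{2\alpha-d}$ be the fundamental solution of $A_0$. We take the following facts from \cite[Chapters I and II]{Landkof}.
\begin{itemize}
\item The energy $\|\nu\|^2:=\int\mathcal G*\nu\,\md\nu$ is positive definite.
\item A compact set $F$ carries an equilibrium measure $e_F$ of mass $\Cp F$. Its potential $h_F:=\mathcal G*e_F$ is lower semicontinuous, is at most $1$, and increases with $F$. It equals $1$ on $F$, outside a set that is null for all measures of finite energy.
\item The capacity is continuous along decreasing families of compact sets.
\item We have $h_{B_r}(x)=\mathbf h(|x|/r)$, and $e_{B_r}$ has density $\kappa D(r^2-|x|^2)^{-\alpha}$ in $B_r$.
\end{itemize}

We add two remarks. First, let $f$ be bounded and vanish at infinity, and let $\nu\ge0$ be a finite measure with compact support. Mollification and the maximum principle give
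\begin{equation}\label{maxp}
A_0f\le\nu\ \Longrightarrow\ f\le\mathcal G*\nu\ \text{ a.e.},\qquad\qquad A_0f=\nu\ \Longrightarrow\ f=\mathcal G*\nu\ \text{ a.e.}
\end{equation}
Second, if $h$ is a nondecreasing limit of equilibrium potentials, then \emph{every point is a Lebesgue point of $h$}. Indeed, $P_\theta*h\le h$, where $P_\theta$ is the positive self-similar kernel of $e^{-\theta A_0}$. By lower semicontinuity, $\int(h(x+y)-h(x))^-P_\theta(y)\,\md y\to0$ as $\theta\to0$. The same then holds for the positive part.

The profile will enter through $\Sigma:=(\Ro\mathbf S)^{1/k}$, which increases from $1$ to $\sigma_\infty$ on $[1,\infty)$. We define $Y$ on $(1,\infty)$ by
\[
Y(\Sigma(\xi)):=\xi\Sigma'(\xi)\quad(\xi>1),\qquad Y:=0\ \text{ on }[\sigma_\infty,\infty).
\]

\begin{lem}\label{lem-Y}
The function $Y$ is convex and nonincreasing, and $Y(1^+)=+\infty$.
\end{lem}

\begin{proof}
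Let $f(\eta):=\Ro\mathbf S(e^\eta)$ for $\eta>0$. By \eqref{hball}, $f'(\eta)=Ce^{-(d-2\alpha)\eta}(1-e^{-2\eta})^{\alpha-1}$, which is decreasing and log-convex. In particular $f$ is concave, so $f^{1/k-1}$ is nonincreasing and log-convex. Therefore $g(\eta):=\frac{\md}{\md\eta}\Sigma(e^\eta)=\frac1kf^{1/k-1}f'$ is log-convex and decreases from $+\infty$ to $0$. Since $Y(\Sigma(e^\eta))=g(\eta)$, we have $Y'(\Sigma(e^\eta))=(\log g)'(\eta)$, which is negative and nondecreasing.
\end{proof}

\section{Analysis of the rescaled model}\label{sec-limit}

No symmetry is assumed in this section. On $Q:=(0,\infty)\times\R^d$ we set
\[
u_\eps(t,x):=\eps\log\lambda\Big(\frac t\eps,\frac x\eps\Big),\qquad S_\eps(t,x):=S\Big(\frac t\eps,\frac x\eps\Big),\qquad\mu_\eps(t,x):=\eps^{-2\alpha}(\lambda S)\Big(\frac t\eps,\frac x\eps\Big),
\]
so that
\begin{equation}\label{Seps}
\eps^{1-2\alpha}\partial_tS_\eps+A_\eps S_\eps=-\mu_\eps .
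\end{equation}
We call $u$ a \emph{limit} if, along some sequence $\eps\to0$ and for every $z\in Q$, we have $\limsup u_\eps(z_\eps)\le u(z)$ for all $z_\eps\to z$, and $u_\eps(z_\eps)\to u(z)$ for some $z_\eps\to z$. This is $\Gamma$-convergence of $-u_\eps$. Every sequence $\eps\to0$ has a subsequence that produces a limit, and limits are upper semicontinuous \cite[Chapters 6 and 8]{DalMaso}.

\begin{thm}\label{thm-limit}
Let $u$ be a limit. Then $u\le0$, and the sets $E(t):=\{x\,|\,u(t,x)=0\}$ are compact, nondecreasing in $t$ and contained in $B_{Ct}$. Moreover:
\begin{itemize}
\item[(i)] Along the sequence defining $u$, we have $S_\eps\to1-(1-1/\Ro)h_{E(t)}$ in $L^1_{loc}$, and $\mu_\eps\to(1-1/\Ro)e_{E(t)}\,\md t$ vaguely on $[0,\infty)\times\R^d$.
\item[(ii)] Put $h(t,x):=\sup_{s<t}h_{E(s)}(x)$ and $\sigma:=(\Ro-(\Ro-1)h)^{1/k}$. For all $(t,x)\in Q$,
\begin{equation}\label{variational}
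u(t,x)=\max\Big\{\int_0^tL\big(\sigma(s,\zeta(s)),\dot\zeta(s)\big)\,\md s~\Big|~\zeta(0)=0,\ \zeta(t)=x\Big\}.
\end{equation}
\end{itemize}
\end{thm}

\subsection{A family of linear inequalities}

By Proposition \ref{prop-bounds}(i) and (iv), the $u_\eps$ are locally bounded, $u\le\min(0,Ct-|x|)$, and $u\ge-C_Nt$ for $|x|\le Nt$. Thus $E:=\{u=0\}$ is closed in $Q$ and $E(t)\subset B_{Ct}$. By (iv) again, if $\theta>0$, $|y|\le\theta$ and $z_\eps\to(t+\theta,x+y)$, then
\begin{equation}\label{cone}
u(t+\theta,x+y)\ge\liminf u_\eps(z_\eps)\ge u(t,x)-C\theta .
\end{equation}
So $t\mapsto u(t,x)+Ct$ is nondecreasing, and it is right-continuous by upper semicontinuity. Also $u_\eps\to u$ wherever this function is continuous, hence in $L^1_{loc}(Q)$. If $u$ is continuous, the convergence is locally uniform.

After a further extraction, $S_\eps\rightharpoonup\overline S$ and $\log(\Ro S_\eps)\rightharpoonup\ell$ weakly-$*$ in $L^\infty$. By concavity, $\ell\le\log(\Ro\overline S)$.

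\begin{lem}\label{lem-jensen}
For $a>0$, $p\in\R^d$ and $v=a\nabla M(p)$, we have in the sense of distributions on $Q$
\[
\partial_tu+v\cdot\nabla u\ge L(a,v)+aM(p)\Big(\frac\ell k-\log a\Big).
\]
In particular $\partial_tu\ge\ell/k$.
\end{lem}

\begin{proof}
Let $q:=aM(p)-1$. Restrict $\Omega(i,y)e^{-qi+p\cdot y}$ to $\{i+|y|\le n\}$. Call $Z_n$ its mass, $\varrho_n$ the normalized density, and $(i_n,y_n)$ the mean of $\varrho_n$. For $t>n$, Jensen's inequality in \eqref{renewal} gives
\[
\log\lambda-\varrho_n\star\log\lambda\ge\log Z_n+\varrho_n\star\log S+qi_n-p\cdot y_n .
\]
After rescaling and letting $\eps\to0$, this becomes
\[
i_n\partial_tu+y_n\cdot\nabla u\ge\log(Z_n/\Ro)+\ell+qi_n-p\cdot y_n .
\]
As $n\to\infty$, we have $Z_n\to\Ro a^{-k}$, $i_n\to k/(aM(p))$ and $y_n/i_n\to v$. This proves the inequality. The last claim is the case $a=1$, $p=0$.
\end{proof}

\subsection{The susceptible density -- Proof of Theorem \ref{thm-limit}(i)}

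\paragraph{The incidence.} For $\psi\in C_c^\infty(\R\times\R^d)$, \eqref{Seps} gives
\[
\int_Q\psi\,\mu_\eps=\int_Q(1-S_\eps)\big(A_\eps\psi-\eps^{1-2\alpha}\partial_t\psi\big).
\]
Hence $\mu_\eps$ has uniformly bounded mass on unit cubes and converges vaguely to $\mu:=A_0(1-\overline S)$. This measure charges no time slice. It is carried by $E$, because $\mu_\eps$ is exponentially small on compact subsets of $Q\setminus E$. The rescaled kernel $\Omega$ tends to $\Ro$ times a Dirac mass, so \eqref{renewal} gives
\begin{equation}\label{balance}
\mu_\eps/S_\eps\longrightarrow\Ro\,\mu\quad\text{vaguely in }Q .
\end{equation}

Fix $t_0>0$ and $\theta\in(0,1)$, and write $\langle\cdot\rangle$ for the average over $t\in(t_0,t_0+\theta)$. Let $F:=E(t_0)$ and $F_\theta:=\bigcup_{t_0\le t\le t_0+\theta}E(t)$. The sets $F_\theta$ are compact and decrease to $F$ as $\theta\to0$. The measure $\langle\mu\rangle$ is carried by $F_\theta$. By \eqref{maxp} and Proposition \ref{prop-bounds}(iii), its potential is $1-\langle\overline S\rangle$ a.e., so it is at most $1$ everywhere by lower semicontinuity. Therefore
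\[
\|\langle\mu\rangle\|^2\le\langle\mu\rangle(\R^d)=\int h_{F_\theta}\,\md\langle\mu\rangle\le\Cp F_\theta .
\]
Since $\|e_{F_\theta}-e_F\|^2=\Cp F_\theta-\Cp F$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{capa}
\int(1-h_F)\,\md\langle\mu\rangle=\int(h_{F_\theta}-h_F)\,\md\langle\mu\rangle\le C\big(\Cp F_\theta-\Cp F\big)^{1/2}.
\end{equation}

\paragraph{The entropy.} Let $\varrho_\delta$ be a standard mollifier supported in $B_\delta$, with $\delta<\theta$. Set
\[
S_F:=1-(1-1/\Ro)h_F,\qquad S^\delta:=S_F*\varrho_\delta\in[1/\Ro,1],\qquad m:=-A_0S^\delta=(1-1/\Ro)\,e_F*\varrho_\delta .
\]
The function $\Phi(a,b):=a-b-b\log(a/b)$ is jointly convex, with $\partial_a\Phi=1-b/a$ and $\partial_b\Phi=-\log(a/b)$. Hence
\[
\big(\eps^{1-2\alpha}\partial_t+A_\eps\big)\Phi(S_\eps,S^\delta)\le\Big(\frac{S^\delta}{S_\eps}-1\Big)\mu_\eps-\log\Big(\frac{S_\eps}{S^\delta}\Big)A_\eps S^\delta .
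\]
The weak limit of $\Phi(S_\eps,S^\delta)$ is $\overline\Phi=\Phi(\overline S,S^\delta)+S^\delta\big(\log(\Ro\overline S)-\ell\big)$. It vanishes as $|x|\to\infty$ by Proposition \ref{prop-bounds}(iii). We pass to the limit using \eqref{balance} and $\Ro S^\delta\ge1$, and then average in time:
\[
A_0\langle\overline\Phi\rangle\le(\Ro-1)(1-h_F*\varrho_\delta)\langle\mu\rangle+\langle\ell\rangle\,m .
\]
On the support of $m$ we have $u(t_0+\delta,\cdot)\ge-C\delta$ by \eqref{cone}. Since $u\le0$ and $\partial_tu\ge\ell/k$, it follows that $\langle\ell\rangle\le C\delta/\theta$ a.e. there.

We now apply \eqref{maxp} and integrate over a ball $B_N$, noting that $\int_{B_N}\mathcal G*\nu\le C_N\,\nu(\R^d)$. As $\delta\to0$, $h_F*\varrho_\delta\to h_F$ everywhere. By \eqref{capa} we obtain
\[
\int_{B_N}\Big\langle|\overline S-S_F|^2+\log(\Ro\overline S)-\ell\Big\rangle\,\md x\le C_N\big(\Cp F_\theta-\Cp F\big)^{1/2}.
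\]
The right-hand side tends to $0$ with $\theta$. By Lebesgue's differentiation theorem, for almost every $t_0$ we have $\overline S(t_0,\cdot)=S_{E(t_0)}$ and $\ell(t_0,\cdot)=\log(\Ro\overline S(t_0,\cdot))$. The second identity means that $\Phi(S_\eps,\overline S)\rightharpoonup0$, so the convergence of $S_\eps$ is strong. As $\overline S$ is determined by $u$, the further extraction was not needed. This proves (i).

In particular $\ell\ge0$, so $\partial_tu\ge0$ in the sense of distributions. By \eqref{cone} and upper semicontinuity, $u(\cdot,x)$ is nondecreasing for every $x$. Hence $E(t)$ is nondecreasing. \qed

\subsection{The variational formula -- Proof of Theorem \ref{thm-limit}(ii)}

For $t\le0$ we put $\sigma=\sigma_\infty$ and $S_\eps=1$. The function $\sigma$ takes values in $[1,\sigma_\infty]$, is upper semicontinuous, and is nonincreasing in $t$. By Section \ref{sec-riesz}, every point is a Lebesgue point of $\sigma(t,\cdot)$. By (i), $\Ro S_\eps\to\sigma^k$ in $L^1_{loc}$ and $\ell=k\log\sigma$ a.e.

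\paragraph{Lower bound.} For fixed $v$, Lemma \ref{lem-jensen} shows that $\partial_tu+v\cdot\nabla u$ is a Radon measure. Taking the supremum over rational $a$ gives $\partial_tu+v\cdot\nabla u\ge L(\sigma,v)$.

We mollify this inequality at scale $\delta$ in $x$, and at scale $\delta'$ over later times. It then holds pointwise for all $v$, so we may integrate it along a path $\zeta$ of finite action. We let $\delta'\to0$, using the right-continuity of $u$ and the monotonicity of $\sigma$ in time. We then let $\delta\to0$, using \eqref{Lbound}, the Lebesgue point property and the upper semicontinuity of $u$. For $0<s<t$ this gives
\[
u(t,\zeta(t))\ge\liminf_{y\to\zeta(s)}u(s,y)+\int_s^tL(\sigma,\dot\zeta).
\]
For a straight line issued from the origin, letting $s\to0$ yields $u(t,x)\ge tL(1,x/t)$. For a general path with $\zeta(0)=0$, the first term on the right is therefore at least $sL(1,\zeta(s)/s)\ge\int_0^sL(1,\dot\zeta)$, and the last integral tends to $0$. So $u(t,\zeta(t))$ is at least the action of $\zeta$.

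\paragraph{A uniform upper bound for $S_\eps$.} Let $\sigma_n(z):=\sup_{z'}(\sigma(z')-n|z-z'|)$. These functions are Lipschitz, nonincreasing in $t$, and decrease to $\sigma$. Fix $n$, $T$ and $\eta>0$. We claim that for small $\eps$ there is $b_\eps(t)$ such that, on $[0,T]\times\R^d$,
\begin{equation}\label{upperS}
\Ro S_\eps\le(\sigma_n+\eta+b_\eps)^k,\qquad0\le b_\eps\le C,\qquad|b_\eps'|\le C\eps^{2\alpha-1},\qquad\int_0^Tb_\eps\to0 .
\end{equation}
Indeed, $f_\eps:=(\Ro S_\eps-\sigma_n^k-\eta/3)^+$ vanishes for $t\le0$, vanishes outside a fixed ball for $t\le T$, and tends to $0$ in $L^1((0,T)\times\R^d)$. By \eqref{Seps},
\[
S_\eps(t)\le e^{-\theta A_\eps}S_\eps(t-\eps^{1-2\alpha}\theta).
\]
Take $\theta\in[\theta_0,2\theta_0]$. Since $|A_\eps\sigma_n^k|\le C$, we have $e^{-\theta A_\eps}\sigma_n^k(t-\eps^{1-2\alpha}\theta)\le\sigma_n^k(t)+\eta/3$ for $\theta_0$ and $\eps$ small.

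The part of $J_\eps$ in $\{|y|>r\}$ is bounded, and has mass at least $cr^{-2\alpha}$ for small $\eps$. Factoring out the corresponding compound Poisson semigroup, we see that the kernel of $e^{-\theta A_\eps}$ is the sum of a measure of mass at most $e^{-c\theta_0r^{-2\alpha}}$ and a density bounded by $C_r$. For $r$ small, this gives $e^{-\theta A_\eps}f_\eps(s)\le\eta/3+C\|f_\eps(s)\|_1$. Averaging in $\theta$ proves \eqref{upperS} with
\[
b_\eps(t):=\frac C{\theta_0}\int_{\theta_0}^{2\theta_0}\|f_\eps(t-\eps^{1-2\alpha}\theta)\|_1\,\md\theta .
\]

\paragraph{Upper bound.} Let
\[
w_n(t,x):=\sup_{\zeta(t)=x}\Big\{-n|\zeta(0)|+\int_0^tL(\sigma_n,\dot\zeta)\Big\}.
\]
From $L(\sigma_\infty,v)\le C_n-n|v|$ we get $w_n(\theta,\cdot)\le w_n(0,\cdot)+C_n\theta$. As $\sigma_n$ is nonincreasing in time, this implies $w_n(t+\theta,\cdot)\le w_n(t,\cdot)+C_n\theta$. Also $w_n(t+\theta,x+y)\ge w_n(t,x)-C\theta$ for $|y|\le\theta$. So $w_n$ is Lipschitz, and dynamic programming gives $1+\partial_tw_n\ge\sigma_nM(\nabla w_n)$ a.e.

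Fix $\delta>0$, and let $W$ be a sufficiently fine mollification of $w_n$, plus $\delta(1+t)$. Then $W$ has bounded first and second derivatives, and $-n|x|+\delta/2\le W\le w_n+2\delta(1+t)$. By convexity of $M$, there is $\eta>0$ such that
\[
1+\partial_tW\ge(\sigma_n+2\eta)M(\nabla W).
\]
In particular $\partial_tW\ge0$. With $C_1:=\sup M(\nabla W)$ and $b_\eps$ as in \eqref{upperS}, define
\[
\Lambda\Big(\frac t\eps,\frac x\eps\Big):=\exp\frac1\eps\Big(W(t,x)+C_1\int_0^tb_\eps\Big).
\]
The integrand in $\Lambda^{-1}\,\Omega\star(S\Lambda)$ is dominated by $\Omega(i,y)e^{C|y|}$, and $|b_\eps(t-\eps i)-b_\eps(t)|\le C\eps^{2\alpha}i$. Therefore, uniformly on $[0,T]\times\R^d$,
\[
\frac{\Omega\star(S\Lambda)}\Lambda\le\Big(\frac{(\sigma_n+\eta+b_\eps)M(\nabla W)}{1+\partial_tW+C_1b_\eps}\Big)^k+o(1)\le1-c .
\]
Also $\lambda_0/\Lambda\le C_ne^{-\delta/(2\eps)}$. By \eqref{compare}, $\lambda\le\Lambda$ for small $\eps$. Thus $u\le W$, and letting $\delta\to0$ gives $u\le w_n$.

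Almost optimal paths for $w_n(t,x)$ satisfy $|\zeta_n(0)|\le C/n$. Lemma \ref{lem-tonelli} then provides a path from $0$ to $x$ whose action in $\sigma$ is at least $u(t,x)$. \qed

\section{Proofs of the main results}\label{sec-proofs}

In Sections \ref{sec-ball} and \ref{sec-liouville} the outbreak is radial. Replacing $\zeta$ by $|\zeta|$ does not decrease the action. We may therefore regard $u$ and $\sigma$ as even functions of $x\in\R$, and use real-valued paths in \eqref{variational}.

\subsection{The infected zone is a ball}\label{sec-ball}

Let $u$ be a limit. The path $\zeta\equiv0$ shows that $0\in E(t)$. Put $R(t):=\max\{|x|:x\in E(t)\}$. This function is nondecreasing and right-continuous. It is positive, since $R(t)=0$ would give $\sigma=\sigma_\infty$ up to time $t$, and then $u(t,0)>0$.

Outside $B_{R(s)}$, the potential $h_{E(s)}$ is smooth and radially nonincreasing. It is also subharmonic there, because $\Delta\mathcal G>0$ away from $0$. Hence it is convex in $|x|$. Its derivatives are bounded in terms of the distance to $B_{R(s)}$. Consequently
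\begin{equation}\label{concave}
\sigma(t,\cdot)\text{ is smooth, nondecreasing and concave on }(R(t^-),\infty).
\end{equation}
On any time interval where an optimal path satisfies $\zeta>R$, \eqref{Lbound} allows us to differentiate the action. So $p:=-\partial_vL(\sigma,\dot\zeta)$ is locally absolutely continuous there, and
\begin{equation}\label{hamilton}
\dot\zeta=\sigma M'(p),\qquad\dot p=-M(p)\,\partial_x\sigma\le0 .
\end{equation}

We first show that $u$ has no corner on $E$.

\begin{lem}\label{lem-corner}
If $x>0$ and $u(t,x)=0$, then $\limsup_{\delta\downarrow0}u(t,x+\delta)/\delta=0$.
\end{lem}

\begin{proof}
Let $\zeta$ be optimal for $(t,x)$, and put $a:=\sigma(t,x)$ and $v_\theta:=(x-\zeta(t-\theta))/\theta$. Upper semicontinuity of $\sigma$ and Jensen's inequality give, as $\theta\to0$,
\[
0\le u(t-\theta,x-\theta v_\theta)+\theta L(a+o(1),v_\theta).
\]
Since $u\le0$, $v_\theta$ is bounded, and $v_\theta\to v$ along a sequence.

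For $y\ne-v$, join $(t-\theta,x-\theta v_\theta)$ to $(t,x+\theta y)$ by a segment. On it $\sigma(s,\cdot)\ge\sigma(t,\cdot)$, and $x$ is a Lebesgue point of $\sigma(t,\cdot)$. So its action is at least $\theta L(a,v+y)-o(\theta)$. Along the sequence, we obtain
\[
0\ge\liminf\frac{u(t,x+\theta y)}\theta\ge L(a,v+y)-L(a,v).
\]
Thus $v$ maximizes $L(a,\cdot)$, that is, $v=0$. The right-hand side is then $O(y^2)$ for small $y$. We divide by $y>0$ and let $y\to0$.
\end{proof}

\begin{lem}\label{lem-ball}
For all $t>0$, we have $E(t)=B_{R(t)}$ and $\sigma(t,x)=\Sigma(|x|/R(t^-))$. On $[R(t),\infty)$ the function $u(t,\cdot)$ is concave and $C^1$, with $\partial_xu(t,R(t))=0$. An optimal path ending at $x>R(t)$ satisfies $\zeta>R$ on $(0,t]$ and $p(t)=-\partial_xu(t,x)$.
\end{lem}

\begin{proof}
Let $\zeta$ be optimal for $(t,x)$, with $x>R(t^-)$. Then $\zeta(s)>R(s)$ for $s<t$ close to $t$. Suppose that this fails somewhere in $(0,t)$, and let $s_1$ be the last such time. Then $x_1:=\zeta(s_1)=R(s_1)$, so $u(s_1,x_1)=0$.

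On $(s_1,t)$ we have $\zeta>x_1$, so $p$ is positive somewhere. As $p$ is nonincreasing, $p\ge p_1>0$ on some interval $(s_1,s_3]$ with $s_3<t$. Take $s_2\in(s_1,s_3)$. Let $\chi$ equal $1$ on $[s_1,s_2]$, vanish on $[s_3,t]$, and be affine in between. Replacing $\zeta$ by $\zeta+\delta\chi$ on $[s_1,t]$ does not decrease $\sigma$, by \eqref{concave}. The change of velocity on $[s_2,s_3]$ increases the action by at least $p_1\delta-C\delta^2$. Optimality of $\zeta$ forces $u(s_1,x_1+\delta)\le-p_1\delta+C\delta^2$, which contradicts Lemma \ref{lem-corner}. Hence $\zeta>R$ on $(0,t)$.

By \eqref{concave} and the joint concavity of $L$, the action is concave on the convex set of paths lying above $R$. So $u(t,\cdot)$ is concave on $(R(t^-),\infty)$. Since $u(t,R(t^-))=0$, Lemma \ref{lem-corner} shows that this concave function has limit $0$ and slope $0$ at $R(t^-)$. It follows that $u(t,\cdot)=0$ on $[R(t^-),R(t)]$. The intervals $[R(s^-),R(s)]$, $s\le t$, cover $(0,R(t)]$, so $E(t)=B_{R(t)}$. The slope at $R(t)$ is $0$ by Lemma \ref{lem-corner} again.

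Finally, for $x>R(t)$, moving the endpoint of $\zeta$ gives $u(t,x+y)\ge u(t,x)-p(t)y+o(y)$. A concave function with this property is differentiable at $x$, with derivative $-p(t)$.
\end{proof}

\subsection{A Liouville-type result for the fastest limit}\label{sec-liouville}

For $c>0$ we define
\begin{equation}\label{Psi}
\Psi(c):=\max\Big\{\int_0^1L\Big(\Sigma\Big(\frac{|\zeta(s)|}s\Big),c\,\dot\zeta(s)\Big)\md s~\Big|~\zeta(0)=0,\ \zeta(1)=1\Big\}.
\end{equation}
The maximum is attained by Lemma \ref{lem-tonelli}, so $\Psi$ is strictly decreasing. By scaling, $t\Psi(c)$ is the largest action from the origin to $(t,ct)$ in the medium $\Sigma(|x|/(cs))$.

\begin{prop}\label{prop-liouville}
Let $\bar c\in(0,\infty)$ be the supremum of $R(1)$ over all limits. Then every limit satisfies $R(t)\le\bar ct$ for all $t$, and $\Psi(\bar c)=0$.
\end{prop}

\begin{proof}
\textbf{Step 1: an extremal limit.} If $u$ is a limit, so is $u(\theta\,\cdot)/\theta$ for every $\theta>0$. This gives $R(t)\le\bar ct$. By the definition of $\bar c$, we can choose $\eps_j\to0$ and $z_j\to(1,\bar c)$ with $u_{\eps_j}(z_j)\to0$. A subsequence produces a limit $u$ with $R(1)=\bar c$. We work with this limit, and we show that $R(t)=\bar ct$ for $t\le1$.

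Let $\delta\in(0,1)$ and let $\zeta$ be optimal for $(1,\bar c+\delta)$. By Lemma \ref{lem-ball}, \eqref{hamilton} holds on $(0,1]$, $p\ge p(1)>0$, and $p(1)\to0$ as $\delta\to0$. Put $a(t):=\Sigma(\zeta(t)/R(t))$. Then, almost everywhere,
\begin{equation}\label{ray}
\dot\zeta=aM'(p),\qquad\zeta\dot p=-M(p)Y(a).
\end{equation}

\textbf{Step 2: the path is concave.} Since $R$ is nondecreasing, $\dot a\le Y(a)\dot\zeta/\zeta$ in the sense of distributions. With \eqref{ray}, this shows that $aM(p)$ is nonincreasing. So is $M'(p)/M(p)$, and hence so is their product $\dot\zeta$. Therefore
\begin{equation}\label{position}
t\dot\zeta\le\zeta,\qquad(\bar c+\delta)t\le\zeta(t)\le\bar c+1 .
\end{equation}
We introduce
\[
\bar a(t):=\Sigma\Big(\frac{\zeta(t)}{\bar ct}\Big),\qquad z(t):=\frac{\zeta(t)}{tM'(p(t))}.
\]
From $R(t)\le\bar ct$, \eqref{ray} and \eqref{position}, we get $1<\bar a\le a\le z$ almost everywhere.

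\textbf{Step 3: a lower bound on $z$.} By Lemma \ref{lem-Y}, the function $b\mapsto b+Y(b)$ attains its minimum $z_0$ at some $a_0>1$, and $a_0\le z_0\le\sigma_\infty$. By \eqref{ray} and $MM''\ge M'^2$,
\[
\frac\md{\md t}(tz)=a+\frac{MM''}{M'^2}\,Y(a)\ge a+Y(a)\ge z_0 .
\]
Since $tz\ge0$, it follows that $z\ge z_0$. As $Y$ is nonincreasing,
\begin{equation}\label{gap}
\frac{Y(z)}z\le\frac{Y(a_0)}{z_0}=1-\frac{a_0}{z_0}\le1-\frac1{\sigma_\infty}.
\end{equation}

\textbf{Step 4: the monotonicity formula.} Define
\[
V(t):=u(t,\zeta(t))+\zeta p-t\big(\bar aM(p)-1\big).
\]
For a self-similar solution of speed $\bar c$, this quantity would vanish by Euler's identity. We have
\[
\frac\md{\md t}u(t,\zeta)=aM-1-p\dot\zeta,\qquad t\dot{\bar a}=-Y(\bar a)\Big(1-\frac az\Big),\qquad tM'\dot p=-\frac{MY(a)}z .
\]
Together with \eqref{ray}, these give
\[
\dot V=\frac Mz\Big[z(a-\bar a)+(z-a)Y(\bar a)-(z-\bar a)Y(a)\Big].
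\]
Since $Y$ is convex and $\bar a\le a\le z$, we have $(z-\bar a)Y(a)\le(z-a)Y(\bar a)+(a-\bar a)Y(z)$. Using \eqref{gap} and $M\ge1$, we conclude that
\begin{equation}\label{monotone}
\dot V\ge M(p)\,(a-\bar a)\Big(1-\frac{Y(z)}z\Big)\ge\frac{a-\bar a}{\sigma_\infty}.
\end{equation}

\textbf{Step 5: conclusion.} As $t\to0$, we have $u(t,\zeta(t))\to0$ and $tM(p)\le C(t+t\dot\zeta)\le C(t+\zeta)\to0$. Since $\zeta p\ge0$, we get $\liminf_{t\to0}V\ge0$. At the other end, $V(1)\le(\bar c+1)p(1)$. Integrating \eqref{monotone} and using \eqref{position}, we find
\[
\int_0^1\min_{\bar ct\le x\le\bar c+1}\Big[\Sigma\Big(\frac x{R(t)}\Big)-\Sigma\Big(\frac x{\bar ct}\Big)\Big]\md t\le\sigma_\infty(\bar c+1)\,p(1).
\]
The left-hand side does not depend on $\delta$, and the right-hand side tends to $0$ with $\delta$. The integrand is positive whenever $R(t)<\bar ct$. Hence $R(t)=\bar ct$ for almost every $t\le1$, and for all such $t$ by monotonicity. Lemma \ref{lem-ball} and \eqref{variational} now give $\Psi(\bar c)=u(1,\bar c)=0$.
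\end{proof}

In particular, for each $\alpha\in(0,1/2)$ the function $\Psi$ has exactly one zero, which does not depend on $I_0$, $D$ or the details of $J$. From now on we call it $c_\alpha$. Section \ref{sec-dispersion} shows that this agrees with Theorem \ref{thm-speed}.

\subsection{Spreading properties -- Proofs of Theorems \ref{thm-main} and \ref{thm-general}}

We show that the conclusions of Theorem \ref{thm-main} hold as soon as every limit satisfies
\begin{equation}\label{inside}
h_{E(t)}\le h_{B_{c_\alpha t}}\qquad\text{for a.e. }t>0 .
\end{equation}
For radial outbreaks, \eqref{inside} follows from Proposition \ref{prop-liouville}.

For a general outbreak, suppose that $\limsup X(t)/t\le c_\alpha$, and let $c>c_\alpha$. For small $\eps$, the mass of $\mu_\eps$ in $(0,t)\times\{|x|>ct\}$ is then at most $\eps^{d+1-2\alpha}$. By Theorem \ref{thm-limit}(i), $e_{E(t)}$ is carried by $B_{c_\alpha t}$ for a.e. $t$. It is thus the equilibrium measure of $E(t)\cap B_{c_\alpha t}$, and \eqref{inside} holds again. So the argument below proves both theorems.

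Let $u$ be a limit satisfying \eqref{inside}. Then $\sigma(t,x)\ge\Sigma(|x|/(c_\alpha t))$. By \eqref{variational}, $u(t,x)\ge t\Psi(c_\alpha)=0$ when $|x|=c_\alpha t$. As $E(t)$ is closed and nondecreasing, it contains $B_{c_\alpha t}$. Hence
\[
\sigma(t,x)=\Sigma\Big(\frac{|x|}{c_\alpha t}\Big).
\]
Formula \eqref{variational} now determines $u$. So the limit is unique, it is the same as for a radial outbreak, and it has the form $u=tU(|x|/t)$. By Lemma \ref{lem-ball}, $U$ is concave and $C^1$, and it vanishes exactly on $[0,c_\alpha]$. The whole family $u_\eps$ therefore converges locally uniformly in $Q$. Taking $\eps=1/t$ gives the second part of (i).

By Theorem \ref{thm-limit}(i), $S_\eps\to\mathbf S(|x|/(c_\alpha t))$ in $L^1_{loc}$. Since $S$ is bounded, a change of variables gives (ii).

Let $c>c_\alpha$. The convergence of $u_\eps$ and Proposition \ref{prop-bounds}(i) provide $\eta>0$ such that $u_\eps(s,y)\le-\eta|y|$ for $s\le1$, $|y|\ge c$ and small $\eps$. So $\int_{|x|>ct}\mathcal C(t,x)\,\md x\to0$, and $\limsup X(t)/t\le c_\alpha$. Furthermore
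\[
t^{2\alpha-1}\mathcal C(t,ty)=\int_0^1\mu_{1/t}(s,y)\,\md s .
\]
By what precedes these measures are tight, and by Theorem \ref{thm-limit}(i) they converge to $(1-1/\Ro)\int_0^1e_{B_{c_\alpha s}}\md s$. This is (iii). Finally, (iii) implies that $\int_{|x|>ct}\mathcal C(t,x)\,\md x\to\infty$ for $c<c_\alpha$. Hence $X(t)/t\to c_\alpha$. \qed

\subsection{The dispersion relation -- Proof of Theorem \ref{thm-speed}}\label{sec-dispersion}

Since $\widehat\omega(q)=\Ro(1+q)^{-k}$, the equation in \eqref{dispersion} reads
\begin{equation}\label{ode}
1+q(p)=M(p)\,\Sigma\big(q'(p)/c\big).
\end{equation}

\paragraph{Existence for $c=c_\alpha$.} The function $u=tU(x/t)$ is $C^1$ for $x>c_\alpha t$. Differentiating it along an optimal path and using Lemma \ref{lem-ball} gives $1+\partial_tu=\sigma M(\partial_xu)$. That is,
\[
1+U(y)-yU'(y)=M(U'(y))\,\Sigma(y/c_\alpha),\qquad y\ge c_\alpha .
\]
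As $U(y)\le L(\sigma_\infty,y)$, the convex function $q(p):=\max_{y\ge c_\alpha}(U(y)+py)$ is finite for $p\ge0$. A maximizer $y$ satisfies $p=-U'(y)$, hence $1+q(p)=M(p)\Sigma(y/c_\alpha)$. This relation determines $y$. So $q$ is $C^1$ with $q'(p)=y$, and it solves \eqref{dispersion}.

\paragraph{Uniqueness.} Suppose that $q_1,q_2$ are convex solutions for $c_1<c_2$. The functions $\xi_j:=q_j'/c_j\ge1$ are nondecreasing, and they tend to $\infty$ because $q_j\ge M-1$. We have $q_2>q_1$ for small $p>0$. As long as this holds, \eqref{ode} gives $\xi_2>\xi_1$ and thus $q_2'>q_1'$. So it holds for all $p>0$. The ratio
\[
r:=\frac{1+q_2}{1+q_1}=\frac{\Sigma(\xi_2)}{\Sigma(\xi_1)}
\]
is therefore larger than $1$, and it tends to $1$ as $p\to\infty$. On the other hand,
\[
M\,(\log r)'=c_2\frac{\xi_2}{\Sigma(\xi_2)}-c_1\frac{\xi_1}{\Sigma(\xi_1)}>0
\]
for large $p$, because $\xi/\Sigma(\xi)$ is increasing for large $\xi$. This is a contradiction.

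\paragraph{Dependence on $\alpha$.} Since $\Sigma<\sigma_\infty$, Jensen's inequality gives $\Psi(c_*)<L(\sigma_\infty,c_*)=0$. Hence $c_\alpha<c_*$.

The probability densities in \eqref{hball} have monotone likelihood ratios in $\alpha$. So for $\xi>1$, $\mathbf h(\xi)$ increases and $\Sigma(\xi)$ decreases strictly with $\alpha$. A path of zero action in \eqref{Psi} must enter $\{|\zeta|>s\}$, since otherwise its action is at most $L(1,c)<0$. Its action thus becomes positive when $\alpha$ is lowered, and $c_\alpha$ is decreasing.

As $\alpha\to0$, $\Sigma(\xi)\to\sigma_\infty$ for each $\xi>1$. Given $c<c_*$, the path $\min((1+\eta)s,1)$ with $\eta$ small shows that $\Psi(c)>0$ for small $\alpha$. So $c_\alpha\to c_*$.

If $d=1$ and $\alpha\uparrow1/2$, then $B(\alpha,\frac12-\alpha)\to\infty$ and $\Sigma\downarrow1$ pointwise. Lemma \ref{lem-tonelli} and Jensen's inequality give $\lim\Psi(c)\le L(1,c)<0$ for every $c>0$. So $c_\alpha\to0$. \qed

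\subsection{Absence of a spreading speed -- Proof of Theorem \ref{thm-none}}

For a probability density $J$ the operator $A$ is bounded, and the problem is well posed as in Section \ref{sec-prelim}. We write $X_J$ for the reach. By Gr\"onwall's lemma, on bounded time intervals $S$ and $\lambda$ depend continuously in $L^\infty$ on $J\in L^1$. The bound $\lambda\le Ce^{Ct-|x|}$ does not depend on $J$, so $\mathcal C(t,\cdot)$ depends continuously on $J$ in $L^1$. Under {\bf(H3)} we have $\mathcal C(t,\cdot)>0$. Hence, for fixed $t$, the map $J\mapsto X_J(t)$ is continuous at every $J$ satisfying {\bf(H3)}.

Choose $\alpha_n\in(0,1/2)$ with $\alpha_{2n}\to0$ and $\alpha_{2n+1}\to1/2$. Starting from $J^{(0)}:=\frac12\mathbf 1_{[-1,1]}$, define
\[
J^{(n)}:=(1-\delta_n)\frac{J^{(n-1)}\mathbf 1_{|x|\le1/\delta_n}}{\|J^{(n-1)}\mathbf 1_{|x|\le1/\delta_n}\|_1}+\frac{\delta_n\alpha_n}{(1+|x|)^{1+2\alpha_n}} .
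\]
This is an even probability density, nonincreasing in $|x|$. It satisfies {\bf(H3)} with exponent $\alpha_n$, and it tends to $J^{(n-1)}$ in $L^1$ as $\delta_n\to0$.

Once $\delta_n$ is fixed, Theorem \ref{thm-main} and the continuity above provide $t_n\ge n$ and $r_n\in(0,1/n)$ such that
\[
\Big|\frac{X_J(t_n)}{t_n}-c_{\alpha_n}\Big|<\frac1n\qquad\text{for all probability densities $J$ with }\|J-J^{(n)}\|_1\le r_n .
\]
Taking $\delta_n$ and then $r_n$ small enough, we make these closed balls nested. Their common point $J$ satisfies all the inequalities. By Theorem \ref{thm-speed}, $c_{\alpha_{2n}}\to c_*$ and $c_{\alpha_{2n+1}}\to0$. \qed

\section{Perspectives and open problems}\label{sec-open}

\subsubsection*{Outbreaks without symmetry}
At the hyperbolic scale every compactly supported outbreak starts from a point, so we expect Theorem \ref{thm-main} to hold without symmetry. We have not proved this, even for $d=1$. By Theorem \ref{thm-general}, only the bound $\limsup X(t)/t\le c_\alpha$ is missing.

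\subsubsection*{Other infectivity profiles}
Problem \eqref{dispersion} makes sense for any $\omega$. The monotonicity formula, however, uses the product form $\sigma M(p)-1$ of the Hamiltonian, which is specific to Gamma profiles. We do not know whether a profile with two well separated peaks can make $X(t)/t$ oscillate under {\bf(H3)}.

\subsubsection*{The critical order}
We have not treated $\alpha\ge1/2$. At $\alpha=1/2$ the time derivative in \eqref{Seps} survives in the limit. The equilibrium potential should then be replaced by a space-time hitting probability, and the speed, if it exists, should depend on $D$.

\begin{thebibliography}{99}\small
\bibitem{Aronson} D.~G. Aronson, The asymptotic speed of propagation of a simple epidemic, in \emph{Nonlinear Diffusion}, Pitman, 1977.
\bibitem{BGR} R.~M. Blumenthal, R.~K. Getoor, D.~B. Ray, On the distribution of first hits for the symmetric stable processes, \emph{Trans. Amer. Math. Soc.} 99 (1961).
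\bibitem{BHR} E. Bouin, C. Henderson, L. Ryzhik, The Bramson delay in the non-local Fisher-KPP equation, arXiv:1710.03628.
\bibitem{CR} X. Cabr\'e, J.-M. Roquejoffre, The influence of fractional diffusion in Fisher-KPP equations, \emph{Comm. Math. Phys.} 320 (2013).
\bibitem{CHMT} V. Calvez, C. Henderson, S. Mirrahimi, O. Turanova, with T. Dumont, Non-local competition slows down front acceleration during dispersal evolution, arXiv:1810.07634.
\bibitem{CJ} N. Champagnat, P.-E. Jabin, The evolutionary limit for models of populations interacting competitively with many resources, arXiv:1006.0803.
\bibitem{DalMaso} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.
\bibitem{Diekmann} O. Diekmann, Run for your life. A note on the asymptotic speed of propagation of an epidemic, \emph{J. Differential Equations} 33 (1979).
\bibitem{DGM} A. Ducrot, T. Giletti, H. Matano, Spreading speeds for multidimensional reaction-diffusion systems of the prey-predator type, \emph{Calc. Var. Partial Differential Equations} 58 (2019).
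\bibitem{DM} A. Ducrot, P. Magal, Travelling wave solutions for an infection-age structured model with diffusion, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 139 (2009).
\bibitem{ES} L.~C. Evans, P.~E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, \emph{Indiana Univ. Math. J.} 38 (1989).
\bibitem{FRZ} G. Faye, J.-M. Roquejoffre, M. Zhang, Spreading properties in Kermack-McKendrick models with nonlocal spatial interactions -- A new look, arXiv:2304.11873.
\bibitem{FRZ2} G. Faye, J.-M. Roquejoffre, M. Zhang, Sharp asymptotics for a transport model with a nonlocal condition of the Fisher-KPP type at the boundary, arXiv:2609.03869.
\bibitem{Freidlin} M. Freidlin, Limit theorems for large deviations and reaction-diffusion equations, \emph{Ann. Probab.} 13 (1985).
\bibitem{GL} L. Girardin, K.-Y. Lam, Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems, \emph{Proc. Lond. Math. Soc.} 119 (2019).
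\bibitem{HS} M. Holzer, A. Scheel, Accelerated fronts in a two-stage invasion process, \emph{SIAM J. Math. Anal.} 46 (2014).
\bibitem{HI} Y. Hosono, B. Ilyas, Traveling waves for a simple diffusive epidemic model, \emph{Math. Models Methods Appl. Sci.} 5 (1995).
\bibitem{KMcK} W.~O. Kermack, A.~G. McKendrick, A contribution to the mathematical theory of epidemics, \emph{Proc. Roy. Soc. London Ser. A} 115 (1927).
\bibitem{LWY} K.-Y. Lam, C.-H. Wu, X. Yu, Invasion fronts in shifting habitats and competition systems: a Hamilton-Jacobi approach and nonlocal effects, arXiv:2607.29001.
\bibitem{LY} K.-Y. Lam, X. Yu, Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments, arXiv:2101.06698.
\bibitem{Landkof} N.~S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.
\bibitem{MMW} P. Magal, C.~C. McCluskey, G.~F. Webb, Lyapunov functional and global asymptotic stability for an infection-age model, \emph{Appl. Anal.} 89 (2010).
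\bibitem{MR} S. Mirrahimi, J.-M. Roquejoffre, A class of Hamilton-Jacobi equations with constraint: uniqueness and constructive approach, arXiv:1505.05994.
\bibitem{Penington} S. Penington, The spreading speed of solutions of the non-local Fisher-KPP equation, arXiv:1708.07965.
\bibitem{Thieme} H.~R. Thieme, Asymptotic estimates of the solutions of nonlinear integral equations and asymptotic speeds for the spread of populations, \emph{J. Reine Angew. Math.} 306 (1979).
\end{thebibliography}

\end{document}
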